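\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cP{\mathcal{P}}
\newcommand\Lift{{\sf Lift}}
\newcommand\be{\mathbf{e}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Tight Soundness for Testing Reed-Muller and Lifted Codes on Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-flat test checks whether $f\colon\F_q^n\to\F_q$ has degree at most $d$ by reading it on a random affine subspace of dimension $t=\lceil\frac{d+1}{q-q/p}\rceil$, where $p$ is the characteristic. Kaufman and Minzer proved that a function at distance $\delta$ from degree $d$ is rejected with probability at least $q^{-O(1)}\min(1,q^t\delta)$.

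We determine the best possible factor in this bound, up to an absolute constant, for every $q$ and $d$. It is $\Theta(D/q)$, where $D=\min(q,t(q-1)-d+1)$. Its minimum over $d$ is $\Theta(1/p)$, so in fixed characteristic there is no loss in the field size at all. More generally, for every lifted affine invariant code the rejection probability is $\Omega(\min(q^t\delta,D/q))$, where $D$ is the smaller of $q$ and the minimum weight of the base code. The term $D/q$ is tight for every $q$, $t$ and $D$.

The proof uses neither hypercontractivity nor the density Hales-Jewett theorem. We decode in dimension $t+1$ by projecting to planes, and pass to dimension $n$ using only a spectral gap.
\end{abstract}

\section{Introduction}
A function is a low degree polynomial exactly when its restrictions to affine subspaces of a suitable dimension are. This gives a natural local test for the Reed-Muller code, and the question is how often the test rejects a function at distance $\delta$ from the code. A test that reads $Q$ uniformly distributed points, and accepts all codewords, rejects with probability at most $\min(1,Q\delta)$. Results on \emph{optimal testing} match this bound up to a factor depending only on the field size $q$. That factor was first bounded by an inverse tower-type function of $q$, and later by an unspecified power of $1/q$. In this paper we find its true order of magnitude.

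\subsection{Local testability of Reed-Muller codes}
Throughout, $q=p^k$ with $p$ prime, and a $t$-flat is an affine subspace of dimension $t$.

\begin{definition}
For $f\colon\F_q^n\to\F_q$, let $\delta_d(f)$ be the relative Hamming distance from $f$ to the polynomials of degree at most $d$. Let $\eps_{t,d}(f)$ be the fraction of $t$-flats $T$ with ${\sf deg}(f|_T)>d$.
\end{definition}

If $t\geq\lceil\frac{d+1}{q-q/p}\rceil$, then $\eps_{t,d}(f)=0$ if and only if ${\sf deg}(f)\leq d$~\cite{KR}. The test was first analyzed in~\cite{AKKLR,KR,JPRZ}. A bound of the form $c(q)\min(1,q^t\delta_d(f))$ was proved for $q=2$ by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ}, and for all $q$ by Haramaty, Shpilka and Sudan~\cite{HSS}. The best general bound we know of is the following.

\begin{thm}[Kaufman and Minzer~\cite{KM}]\label{thm:KM}
For $t=\lceil\frac{d+1}{q-q/p}\rceil$ we have $\eps_{t,d}(f)\geq q^{-O(1)}\min(1,q^t\delta_d(f))$.
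\end{thm}

This is still the bound used in recent applications~\cite{KMZ}. Minzer and Zheng~\cite{MZ} analyzed a different test, which makes fewer queries over extension fields when $d$ is large, and they also lose a factor of ${\sf poly}(q)$. When $d$ is a small constant fraction of $q$, a bound with no loss in $q$ follows from the classical analysis of the line test~\cite{FS}. Our main result covers all $q$ and $d$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. Let $n\geq t\geq\lceil\frac{d+1}{q-q/p}\rceil$ and $D=\min(q,\,t(q-1)-d+1)$. Then every $f\colon\F_q^n\to\F_q$ satisfies
\[
\eps_{t,d}(f)\geq\min\Big(\frac12\,q^t\delta_d(f),\ c\,\frac Dq\Big)\geq\frac cp\min(1,q^t\delta_d(f)).
\]
\end{thm}

By Theorem~\ref{thm:tight} below, the best factor in Theorem~\ref{thm:KM} is $\Theta(D/q)$ for every $q$ and $d$. For $d=q-q/p-1$ we have $t=1$ and $D=q/p+1$, so the best factor that is valid for all $d$ is $\Theta(1/p)$. Repeating the test gives a tester with $O(1/\delta+p\,q^t)$ queries, where the implied constant is absolute.

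\subsection{Lifted affine invariant codes}
An \emph{affine invariant code} on $\F_q^t$ is a linear space of functions $\F_q^t\to\F_q$ that is closed under composition with all affine maps $\F_q^t\to\F_q^t$. A \emph{base code} is an affine invariant code $\cB$ that does not contain all functions. For $n\geq t$, its lift~\cite{GKS} is
\[
\Lift_n(\cB)=\{f\colon\F_q^n\to\F_q \mid f|_T\in\cB\text{ for every $t$-flat }T\}.
\]
Let $\delta(f)$ be the relative distance from $f$ to the lift. For $m\geq t$, let $\eps_m(f)$ be the fraction of $m$-flats on which $f$ is not in $\Lift_m(\cB)$. The \emph{weight} $|g|$ of a function $g$ is the size of its support. We set
\[
D(\cB)=\min\big(\{q\}\cup\{|g| : 0\neq g\in\cB\}\big),
\]
which lies between $2$ and $q$. Haramaty, Ron-Zewi and Sudan~\cite{HRZS} proved that $\eps_t(f)\geq c(q)\min(1,q^t\delta(f))$ for some $c(q)>0$, and Kaufman and Minzer~\cite{KM} obtained $c(q)=q^{-O(1)}$. We prove:

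\begin{thm}\label{thm:lift}
Let $c=10^{-15}$. For every base code $\cB$ on $\F_q^t$, every $n\geq t$ and every $f\colon\F_q^n\to\F_q$,
\[
\eps_t(f)\geq\min\Big(\frac12\,q^t\delta(f),\ c\,\frac{D(\cB)}{q}\Big).
\]
\end{thm}

We have not optimized $c$. The theorem extends to codes with values in a subfield (Remark~\ref{rem:subfield}). The second term in the minimum has the right order for all values of the parameters.

\begin{thm}\label{thm:tight}
Let $t\geq1$ and $2\leq D\leq q$, and let $\cB$ consist of the polynomials on $\F_q^t$ of degree at most $d=t(q-1)-D+1$, so that $D(\cB)=D$. For every $n>t$ there is $f\colon\F_q^n\to\F_q$ with $\delta(f)\geq q^{-t}$ and $\eps_t(f)\leq D/(q+1)$.
\end{thm}

In particular, the best factor that is valid for all lifted codes is $\Theta(1/q)$.

\subsection{Our techniques}
We take from~\cite{KM} the idea of studying the rejected flats through the up-down walk, and of correcting $f$ one point at a time. There, the point to be corrected is found by global hypercontractivity. We find it by decoding on $(t+1)$-flats.

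\paragraph{From dimension $t+1$ to dimension $n$.}
Suppose that the theorem is known for $n=t+1$. Then a typical rejected flat has exactly one error, and we label it by the position and value of that error. The label usually survives a step of the walk on flats through that position. By the spectral gap, some label is shared by most flats through a point, and we correct that point. Transfers of testability from subspaces to the whole space also appear in recent work of Kaufman and Pham~\cite{KP}, and in work of Liu and Pham described there. Those rely on agreement theorems, which we do not need.

\paragraph{Decoding in dimension $t+1$.}
Summing $f$ along the fibers of a linear map to $\F_q^2$ turns the hyperplane test into a line test in the plane. We solve the planar problem by interpolation; as in~\cite{GHS}, it helps to view a lifted code as contained in many tensor codes. The planar solutions let us change a few values of $f$ so that it sums to zero on every hyperplane. Reduction to planes is also used to study low weight words of projective geometric codes; see~\cite{AD}.

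\paragraph{Functions whose hyperplane sums vanish.}
It remains to show that such a function is either a codeword or rejected with probability $\Omega(D/q)$. We classify the dual constraints by base $p$ digit sums, in the manner of~\cite{BS,KS}, and consider a minimal violated class. If some digit sum is at least $p$, a leading monomial argument gives constant rejection probability. Extremal monomials were used in~\cite{HSS,HRZS} to obtain the bound $1/q$. Otherwise the class is generated by univariate constraints, and we combine the planar result with the distance argument for expander codes~\cite{SS}.

\section{Preliminaries}
We often use that a random hyperplane contains a given point $x$ with probability $1/q$, and that a random hyperplane through $x$ contains a given point $y\neq x$ with probability less than $1/q$. Affine functions may be constant, and $0^0=1$.

\subsection{Facts about polynomials and affine invariant codes}
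We use three standard facts. The first is the usual induction behind the Schwartz-Zippel lemma, and the second is a theorem of Serre~\cite{Serre}.

\begin{lemma}\label{lem:poly}
Let $R$ be a nonzero polynomial over $\F_q$ of degree at most $q-1$.
\begin{enumerate}
\item If $a^w$ is its lexicographically largest monomial, then $\Pr_a[R(a)\neq0]\geq\prod_j(1-w_j/q)\geq1/q$.
\item If $R$ is homogeneous of degree $e\geq1$, then it is nonzero on at least a $(q+1-e)(q-1)/q^2$ fraction of the nonzero vectors.
\end{enumerate}
\end{lemma}

The third is interpolation: if a polynomial with coefficients in a vector space has individual degrees below $q$, then its coefficients lie in the span of its values. Applying this to $g(c_1x_1,\ldots,c_tx_t)$ as a polynomial in $c$ shows that every affine invariant code is spanned by monomials with individual degrees below $q$~\cite{KS}. Dual codes are taken with respect to $\sum_xg(x)h(x)$. The next lemma is also well known.

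\begin{lemma}\label{lem:dual}
The dual of an affine invariant code $\cB$ is affine invariant.
\end{lemma}
\begin{proof}
For $e\in\{0,\ldots,q-1\}^t$ put $\bar e_j=q-1-e_j$. If $\sum_xx^{e'}x^{\bar e}\neq0$, then for each $j$ either $e'_j=e_j$ or $(e'_j,e_j)=(q-1,0)$. In that case $x^e$ is obtained from $x^{e'}$ by setting some variables to $1$. Hence $x^e\notin\cB$ implies $x^{\bar e}\in\cB^\perp$, and by counting dimensions these monomials span $\cB^\perp$. So $\cB^\perp$ is closed under setting a variable to $0$. It is also closed under invertible affine maps, and these two operations generate all affine maps.
\end{proof}

If $\cB$ is a base code, then $\cB^\perp\neq0$, so $1\in\cB^\perp$ and $\cB$ has no word of weight one. Call a $t$-flat $T$ \emph{bad} for $f$ if $f|_T\notin\cB$, and \emph{good} otherwise. For an affine space $V$ of dimension at least $t$, let $\cH(V)$ be the span of the functions $h\circ A$, where $h\in\cB^\perp$ and $A\colon V\to\F_q^t$ is affine. This is an affine invariant code whose restriction to every $t$-flat is $\cB^\perp$. Thus $T$ is bad if and only if $\sum_{x\in T}h(x)f(x)\neq0$ for some $h\in\cH(V)$.

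\begin{definition}
A \emph{type} is a vector $\lambda=(\lambda_0,\ldots,\lambda_{k-1})$ of nonnegative integers, and $|\lambda|=\sum_i\lambda_i$. Let $\cP_\lambda(V)$ be the span of the functions $\prod_{i=0}^{k-1}\prod_{j=1}^{\lambda_i}L_{ij}^{p^i}$, where the $L_{ij}$ are affine functions on $V$. We call $\lambda$ \emph{admissible} for $\cB$ if $\cP_\lambda(\F_q^t)\subseteq\cB^\perp$.
\end{definition}

Let $\be_i$ be the unit vectors, indexed modulo $k$, and let $\mathbf 1$ be their sum. We have $\cP_{\lambda'}\subseteq\cP_\lambda$ when $\lambda'\leq\lambda$ coordinatewise, and also when $\lambda_i\geq p$ and $\lambda'=\lambda-p\be_i+\be_{i+1}$. Products of elements of $\cP_\lambda$ and $\cP_{\lambda'}$ span $\cP_{\lambda+\lambda'}$.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item If all $\lambda_i\leq p-1$ and $e=\sum_i\lambda_ip^i$, then $\cP_\lambda(V)$ is spanned by the functions $L^e$ with $L$ affine.
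\item $\cB^\perp$ is the sum of the spaces $\cP_\lambda(\F_q^t)$ over admissible $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $L^e\in\cP_\lambda$. Conversely, the coefficient of $\prod c_{ij}^{p^i}$ in
\[
\Big(\sum_{i,j}c_{ij}L_{ij}\Big)^e=\prod_{m=0}^{k-1}\Big(\sum_{i,j}c_{ij}^{p^m}L_{ij}^{p^m}\Big)^{\lambda_m}
\]
is $\prod_i\lambda_i!\cdot\prod_{i,j}L_{ij}^{p^i}$. The factorials are nonzero in $\F_q$, so interpolation gives the first item.

For the second item, let $\prod_jx_j^{e_j}\in\cB^\perp$ with all $e_j<q$. Then $\prod_jL_j^{e_j}\in\cB^\perp$ for all affine $L_j$. By the first item these products span $\cP_\lambda$, where $\lambda$ is the sum of the digit vectors of the $e_j$. So the monomial lies in $\cP_\lambda$ for an admissible $\lambda$.
\end{proof}

\subsection{Relating different testers}
Both lemmas below are essentially known; the inequality $\eps_{t+1}\leq q\eps_t$ is from~\cite{HSS,HRZS}.

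\begin{lemma}\label{lem:sums}
If $g\colon\F_q^m\to\F_q$ has nonzero sum on some hyperplane, then it has nonzero sum on at least a $1/q$ fraction of the hyperplanes.
\end{lemma}
\begin{proof}
The sum $\sum_xg(x)(1-L(x)^{q-1})$ is a nonzero polynomial of degree at most $q-1$ in the $m+1$ coefficients of the affine function $L$. So it is nonzero for at least $q^m$ functions $L$. It vanishes when $L$ is a nonzero constant. Hence it is nonzero for at least $q^m-1$ of the $q^{m+1}-q$ nonconstant functions.
\end{proof}

\begin{lemma}\label{lem:relate}
Let $\cB$ be a base code on $\F_q^t$, and let $\cB^+=\Lift_{t+1}(\cB)$.
\begin{enumerate}
\item If a $(t+1)$-flat contains a bad $t$-flat, then at least a $1/q$ fraction of its $t$-flats are bad. Consequently $\eps_{t+1}(f)\leq q\,\eps_t(f)$.
\item $\cB^+$ is a base code whose nonzero words have weight at least $q+2$, and $\Lift_n(\cB^+)=\Lift_n(\cB)$ for $n>t$.
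\end{enumerate}
\end{lemma}
\begin{proof}
For the first item apply Lemma~\ref{lem:sums} to $hf$, for a suitable $h\in\cH$. For the second, note that $g\in\cB^+$ if and only if $g\circ A\in\cB$ for every affine $A\colon\F_q^t\to\F_q^{t+1}$, so $\cB^+$ is affine invariant. If $1\leq|g|\leq q+1$, then by a union bound some hyperplane meets the support of $g$ in exactly one point, so $g\notin\cB^+$. The equality of the lifts is immediate.
\end{proof}

\subsection{Expansion in the Grassmann graphs}
The \emph{up-down walk} moves from a $t$-flat to a random $(t+1)$-flat containing it, and then to a random $t$-flat inside that one. We also use the same walk on the $t$-flats through a fixed point, where the second step must pass through that point.

\begin{lemma}\label{lem:walk}
Let $n>t$. In either walk, a step from a random element of a set of density $\beta>0$ stays in the set with probability at most $\beta+(1-\beta)/q$.
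\end{lemma}
\begin{proof}
It suffices to bound the second eigenvalue by $1/q$. Write $[m]=(q^m-1)/(q-1)$, so that $q[m-1]<[m]$. The Grassmann graph on the $j$-dimensional subspaces of $\F_q^N$ has second eigenvalue $q^2[j-1][N-j-1]-1$~\cite[Theorem 9.3.3]{BCN}. Adding $[N-j]$ for the diagonal terms, every real function $\phi$ of mean zero satisfies
\[
\sum_{\dim B=j+1}\Big(\sum_{T\subset B}\phi(T)\Big)^2\leq q[j][N-j-1]\sum_T\phi(T)^2.
\]
For flats through a point, take $j=t$ and $N=n$, and divide by the product of the degrees, $[n-t][t+1]$. For all flats, pass to the projective closure, so that $j=t+1$ and $N=n+1$, and extend $\phi$ by zero at infinity. The product of the affine degrees is $[n-t]\cdot q[t+1]$. In both cases the ratio is below $1/q$.
\end{proof}

\section{Testing lifted codes: proof of Theorems~\ref{thm:main} and~\ref{thm:lift}}
\begin{definition}
A base code on $\F_q^t$ is \emph{$\tau$-decodable} if every $g\colon\F_q^{t+1}\to\F_q$ with $\eps_t(g)<\tau$ differs from a word of the lift in at most $1+q/24$ points.
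\end{definition}

The next two propositions are proved in Sections~\ref{sec:one} and~\ref{sec:many}. The first one is needed only when $q$ is bounded.

\begin{proposition}\label{prop:one}
For every base code $\cB$, the code $\cB^+$ is $\frac{q+1}{q^2}$-decodable.
\end{proposition}

\begin{proposition}\label{prop:many}
Every base code with $D=D(\cB)\geq800$ is $\frac{D}{12000q}$-decodable.
\end{proposition}

In this section we show that decodability implies testability in every dimension.

\begin{proposition}\label{prop:global}
Let $1/q<\tau\leq1$, and let $\cB$ be a $\tau$-decodable base code whose nonzero words have weight at least $3$. If $f\colon\F_q^n\to\F_q$ satisfies $\eps_t(f)\leq(\tau-1/q)/24$, then $q^t\delta(f)\leq2\eps_t(f)$.
\end{proposition}

\subsection{Step 1: locating an error}
Write $\eps=\eps_t(f)$. We may assume that $\eps>0$. Since $\eps<1$, this forces $n>t$. Give a $t$-flat $T$ the \emph{label} $(x,\gamma)$ if $x\in T$, $\gamma\neq0$ and $(f-\gamma1_x)|_T\in\cB$. By the weight assumption, a flat has at most one label, and labeled flats are bad.

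\begin{claim}\label{claim:label}
There is a pair $(x,\gamma)$ that labels at least $3/4$ of the $t$-flats through $x$.
\end{claim}
\begin{proof}
Choose a random bad flat $T$ and a random $(t+1)$-flat $B\supset T$. If $T$ has a label $(x,\gamma)$, choose also a random $t$-flat $T'\subset B$ through $x$. We succeed if $T$ is labeled and $T'$ has the same label.

By Lemma~\ref{lem:relate} we always have $\eps_t(f|_B)\geq1/q$. By Lemma~\ref{lem:walk} the expectation of $\eps_t(f|_B)$ is at most $\eps+1/q$. Markov's inequality, applied to $\eps_t(f|_B)-1/q$, shows that $\eps_t(f|_B)<\tau$ with probability at least $23/24$.

Fix such a $B$, and write $f|_B=G+E$ with $G\in\cB^+$ and $1\leq|E|\leq1+q/24$. For each $x$ in the support of $E$, at least $23/24$ of the hyperplanes of $B$ through $x$ miss the rest of the support. These hyperplanes have the label $(x,E(x))$. Every bad hyperplane meets the support, and given $B$ the flat $T$ is uniform among the bad hyperplanes. So $T$ meets the support exactly once with probability at least $23/24$. In that case $T'$ has the same label with probability at least $23/24$.

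Altogether we succeed with probability at least $7/8$. Hence there is a label $(x,\gamma)$ such that we succeed with probability at least $7/8$ conditioned on $T$ having this label. Under this conditioning $T$ is uniform among the flats with the label, and $T'$ is a step of the walk on flats through $x$. If $\beta$ is the fraction of flats through $x$ with the label, then Lemma~\ref{lem:walk} gives $7/8\leq\beta+(1-\beta)/2$. Thus $\beta\geq3/4$.
\end{proof}

\subsection{Step 2: correcting the error and iterating}
\begin{proof}[Proof of Proposition~\ref{prop:global}]
Take $(x,\gamma)$ from Claim~\ref{claim:label} and replace $f$ by $f-\gamma1_x$. Among the flats through $x$, the fraction of bad ones falls from at least $3/4$ to at most $1/4$. Other flats are unaffected. So $\eps_t(f)$ falls by at least $q^{t-n}/2$, and the hypothesis still holds. After at most $2q^{n-t}\eps$ such steps there are no bad flats, and we have reached a codeword.
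\end{proof}

\subsection{Concluding the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $D=D(\cB)$ and suppose that $\eps=\eps_t(f)\leq cD/q$. We must show that $q^t\delta(f)\leq2\eps$. This is trivial for $n=t$, so let $n>t$.

If $D\geq24000$, apply Propositions~\ref{prop:many} and~\ref{prop:global} with $\tau=D/(12000q)$. Here $(\tau-1/q)/24\geq10^{-6}D/q\geq\eps$.

If $D<24000\leq q$, apply the same argument to $\cB^+$, which has $D(\cB^+)=q$. This is allowed because $\eps_{t+1}(f)\leq q\eps\leq24000c\leq10^{-6}$. We get $q^{t+1}\delta(f)\leq2\eps_{t+1}(f)\leq2q\eps$.

If $q<24000$, then $\eps\leq c\leq1/(24q^3)$, so $\eps_{t+1}(f)\leq1/(24q^2)$. Propositions~\ref{prop:one} and~\ref{prop:global}, applied to $\cB^+$, again give $q^{t+1}\delta(f)\leq2q\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cB$ consist of the polynomials on $\F_q^t$ of degree at most $d$. Its lift is the Reed-Muller code, by the characterization of~\cite{KR}. Write $d=a(q-1)+b$ with $0\leq b\leq q-2$, and note that $a<t$. The minimum weight of $\cB$ is $(q-b)q^{t-a-1}$~\cite{KLP}, so $D(\cB)=D$ and Theorem~\ref{thm:lift} applies. Finally, $d+1\leq t(q-q/p)$ gives $t(q-1)-d+1\geq t(q/p-1)+2>q/p$. Hence $D/q\geq1/p$.
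\end{proof}

\begin{remark}\label{rem:subfield}
{\rm Theorem~\ref{thm:lift} also holds when $f$ and $\cB$ take values in a subfield $K$ and $\cB$ is $K$-linear. Apply it to the $\F_q$-span of $\cB$. Composition with any $K$-linear map $\F_q\to K$ sends this span into $\cB$. So passing to the span changes neither $D(\cB)$, nor the bad flats, nor $\delta(f)$.}
\end{remark}

\section{Decoding one error: proof of Proposition~\ref{prop:one}}\label{sec:one}
Let $V=\F_q^{t+2}$, and let $f\colon V\to\F_q$ satisfy $\eps_{t+1}(f)<(q+1)/q^2$. We show that $f$ is within one point of a codeword. Write $\Lambda(g)=\sum_xf(x)g(x)$ and $\cH=\cH(V)$. Let $\cI$ be the span of the indicators of hyperplanes. Equivalently, $\cI$ is spanned by the powers of affine functions. A hyperplane $H$ contains a bad $t$-flat if and only if $\Lambda(hP1_H)\neq0$ for some $h\in\cH$ and $P\in\cI$.

Let $W$ be the span of the functions $H\mapsto\Lambda(hP1_H)$ on the set of hyperplanes. By Lemma~\ref{lem:sums}, every nonzero element of $W$ has support of density at least $1/q$. Suppose that $W$ contains a two-dimensional subspace. Each hyperplane lies in the support of at most $q$ of its $q+1$ one-dimensional subspaces. The union of the supports then has density at least $(q+1)/q^2$, contrary to the assumption. If $W=0$ then $f$ is a codeword, so we may assume that $\dim W=1$.

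Then there is a nonzero linear functional $\psi$ on $\cI$ such that, for all $h$ and $P$, the functional $P'\mapsto\Lambda(hPP')$ is a multiple of $\psi$. By the symmetry between $P$ and $P'$,
\begin{equation}\label{eq:rank}
\Lambda(hPP')=\phi(h)\psi(P)\psi(P')\qquad(h\in\cH,\ P,P'\in\cI)
\end{equation}
for some nonzero functional $\phi$. Choose $H$ with $\psi(1_H)\neq0$. Since $1_H\cdot1_H=1_H\cdot1$, equation~\eqref{eq:rank} gives $\psi(1)=\psi(1_H)\neq0$. Rescale so that $\psi(1)=1$. Now $\phi(h)=\Lambda(h)$, and $\psi(PP')=\psi(P)\psi(P')$ whenever $P$, $P'$ and $PP'$ lie in $\cI$.

On affine functions $\psi$ is linear and sends $1$ to $1$, so it is evaluation at a point. Take this point to be the origin. Then $\psi(L^a)=L(0)^a$ for all $a$, so $\psi(P)=P(0)$ on all of $\cI$.

A nonconstant monomial in $\cH$ has the form $h'x_j^a$, where $a\geq1$ and $h'$ does not involve $x_j$. Setting $x_j=1$ shows that $h'\in\cH$. By~\eqref{eq:rank}, $\Lambda(h'x_j^a)=\phi(h')\psi(x_j^a)=0$. As $\cH$ is spanned by monomials, $\phi(h)=\gamma h(0)$ with $\gamma=\Lambda(1)$. Thus $\Lambda(hPP')=\gamma\cdot(hPP')(0)$ for all $h,P,P'$, which says that $f-\gamma1_0$ is a codeword.\qed

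\section{Decoding many errors: proof of Proposition~\ref{prop:many}}\label{sec:many}
\subsection{Lines in the plane}
\begin{lemma}\label{lem:pencil}
Let $\cC$ and $\cC_0$ be affine invariant codes on $\F_q$, and suppose that $G\colon\F_q^2\to\F_q$ lies in $\cC$ on every vertical line. If $G$ is not in $\cC_0$ on some nonvertical line, then each point of that line lies on at least $D(\cC)$ nonvertical lines on which $G$ is not in $\cC_0$.
\end{lemma}
\begin{proof}
Let $(u_0,y_0)$ be the point. For $h\in\cC_0^\perp$, consider the function of the slope
\[
\alpha\mapsto\sum_{u\in\F_q}h(u)\,G(u,y_0+\alpha(u-u_0)).
\]
Each summand lies in $\cC$ by affine invariance, and hence so does the sum. For a suitable $h$ the sum is nonzero at the slope of the given line. It is then nonzero at $D(\cC)$ or more slopes.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $\cC$ be a base code on $\F_q$ with $D=D(\cC)$, and let $F\colon\F_q^2\to\F_q$ satisfy $\eps_1(F)\leq D/(10q)$. Then $F=G+E$ with $G\in\Lift_2(\cC)$ and $|E|\leq2q\,\eps_1(F)$. If moreover $F$ sums to zero on every line, then $E=0$.
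\end{lemma}
\begin{proof}
Let $r=q\,\eps_1(F)\leq D/10$, so that there are $r(q+1)$ bad lines. Call a parallel class \emph{sparse} if it has fewer than $D/2$ bad lines. By Markov's inequality at least $0.8(q+1)\geq2$ classes are sparse. Take one of them to be the vertical class, whose lines we call columns.

Given another sparse class $v$, choose coordinates in which it is horizontal, and let $I\subseteq\F_q$ index the good columns. A word of $\cC$ is determined by its values on $I$. So there are coefficients $c_{u,i}$ with $b(u)=\sum_{i\in I}c_{u,i}b(i)$ for all $b\in\cC$, and with $c_{u,i}=1_{u=i}$ for $u\in I$. The function
\[
G_v(u,y)=\sum_{i\in I}c_{u,i}F(i,y)
\]
lies in $\cC$ on every column. It agrees with $F$ on all good columns and on all good lines of $v$.

For two such classes $v$ and $v'$, the restriction of $G_v-G_{v'}$ to a column is a word of $\cC$ supported on bad lines of $v$ and $v'$. It has weight less than $D$, so it is zero. Thus all $G_v$ are equal to one function $G$. Put $E=F-G$.

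Through a point in the support of $E$, the lines of all sparse classes are bad. If the support contained $j=\lfloor2r\rfloor+1$ points, the number of bad lines would be at least
\[
0.8(q+1)j-\binom j2\geq j\big(0.8(q+1)-r\big)\geq0.7(q+1)j>r(q+1).
\]
Hence $|E|\leq2r$, and at most $3r(q+1)\leq0.3D(q+1)$ lines are bad for $G$. On the other hand, if some line were bad for $G$, then Lemma~\ref{lem:pencil} would give $D-1$ further bad lines through each of its points. These would be $q(D-1)\geq D(q+1)/3$ distinct lines. So $G\in\Lift_2(\cC)$.

Finally, $G$ sums to zero on every line. If $E\neq0$, then some line meets its support exactly once, because $|E|\leq q/5$. The sum of $F$ on that line is nonzero.
\end{proof}

\subsection{Projecting to planes}
For the rest of the section, let $V=\F_q^{t+1}$, $f\colon V\to\F_q$, $D=D(\cB)$ and $\rho=D/q$. Write $\Lambda(g)=\sum_xf(x)g(x)$ and $\sigma(H)=\Lambda(1_H)$. A hyperplane with $\sigma(H)\neq0$ is bad. Define
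\[
\cA=\{g\colon\F_q\to\F_q \mid g(x_1)\in\cB^\perp\},\qquad\cC=\cA^\perp.
\]
Both codes are affine invariant, and $\cC$ is a base code because $1\in\cA$. For $b\in\cB$ and an affine function $L$, the function $L_*b(u)=\sum_{L(x)=u}b(x)$ lies in $\cC$, since $g\circ L\in\cB^\perp$ for all $g\in\cA$.

\begin{claim}
$D(\cC)=D$.
\end{claim}
\begin{proof}
The restriction of a word of $\cB^\perp$ to the first axis lies in $\cA$. So a word of $\cC$, placed on that axis and extended by zero, is a word of $\cB$ of the same weight. Conversely, let $b\in\cB$ with $1\leq|b|\leq q$. By a union bound, some linear form $L$ separates one point of the support from all the others. Then $L_*b\in\cC$ is nonzero and has weight at most $|b|$.
\end{proof}

A \emph{direction} is a one-dimensional space of linear forms on $V$. The direction of a hyperplane consists of the forms that are constant on it. A \emph{window} is a two-dimensional space $\Pi$ of linear forms. It contains $q+1$ directions, and it defines a projection $\pi\colon V\to V/\Pi^\perp\cong\F_q^2$. Put
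\[
f_\Pi(y)=\sum_{\pi(x)=y}f(x).
\]
The map $H\mapsto\pi(H)$ is a bijection from the hyperplanes with direction in $\Pi$ to the lines of the plane. The sum of $f_\Pi$ on $\pi(H)$ is $\sigma(H)$. If $H$ is good, then $f_\Pi$ lies in $\cC$ on $\pi(H)$. So if $X(\Pi)$ is the fraction of bad hyperplanes among those with direction in $\Pi$, then $\eps_1(f_\Pi)\leq X(\Pi)$, where $\eps_1$ refers to $\cC$.

\begin{claim}\label{claim:sample}
Let $z$ be a $[0,1]$-valued function on directions with mean $\alpha$, and let $z(\Pi)$ be its average over the directions in $\Pi$. For a random window, $z(\Pi)$ has mean $\alpha$ and variance at most $\alpha/(q+1)$. For a random window containing any fixed direction, it has mean at most $\alpha+1/q$.
\end{claim}
\begin{proof}
Two distinct random directions of a random window form a uniform pair of distinct directions, so the covariance of their values is nonpositive. This gives the variance bound. In the conditioned case, the fixed direction contributes at most $1/(q+1)$. The other $q$ directions are each uniform among the remaining ones. There are at least $q+1$ directions in all, so $z$ has mean at most $\alpha(q+1)/q$ on the remaining ones.
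\end{proof}

In particular, the claim applies to $X$ with $\alpha=\eps_t(f)$.

\subsection{Step 1: making the hyperplane sums vanish}
\begin{lemma}\label{lem:heavy}
Suppose that $\eps_t(f)+1/q\leq\rho/400$ and that $\sigma$ is not identically zero. Then there are $x^\star\in V$ and $\gamma\neq0$ such that $\sigma$ equals $\gamma$ on at least $3/4$ of the hyperplanes through $x^\star$.
\end{lemma}
\begin{proof}
Call a window \emph{light} if $X(\Pi)\leq\rho/20$. For a light window, Lemma~\ref{lem:plane} gives $f_\Pi=G_\Pi+E_\Pi$ with $G_\Pi\in\Lift_2(\cC)$ and $|E_\Pi|\leq q/10$. Call the points in the support of $E_\Pi$ \emph{errors}.

Choose a random $H$ with $\sigma(H)\neq0$, and a random window $\Pi$ containing its direction. By Claim~\ref{claim:sample} and Markov's inequality, $\Pi$ is light with probability at least $19/20$. Given a light $\Pi$, the line $\pi(H)$ is uniform among the lines on which $E_\Pi$ has nonzero sum. There are at most $(q+1)|E_\Pi|$ such lines. They include all lines with exactly one error, of which there are at least $0.9(q+1)|E_\Pi|$. So we may fix $H$, with $\gamma=\sigma(H)\neq0$, such that for at least $17/20$ of the windows containing its direction, $\Pi$ is light and $\pi(H)$ has exactly one error. Call these windows \emph{nice}.

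The hypothesis implies that $D>2$, so $\cA$ contains a nonconstant monomial. By Lemma~\ref{lem:types} it contains $u^{p^i}$ for some $0\leq i<k$. On affine functions, the map
\[
L\mapsto\big(\gamma^{-1}\Lambda(L^{p^i}1_H)\big)^{1/p^i}
\]
is $\F_q$-linear, sends $1$ to $1$, and vanishes on the equation of $H$. It is therefore evaluation at a point $x^\star\in H$.

Let $\Pi$ be nice, and let $y$ be the error on $\pi(H)$. Then $E_\Pi(y)=\gamma$. For $\xi\in\Pi$, the restriction of $\xi^{p^i}$ to $\pi(H)$ lies in $\cA$, so it is orthogonal to $G_\Pi$. Hence $\Lambda(\xi^{p^i}1_H)=\gamma\,\xi(y)^{p^i}$ for all $\xi\in\Pi$, and so $y=\pi(x^\star)$.

Now choose a random window $\Pi$ containing the direction of $H$, and a random line through $\pi(x^\star)$ other than $\pi(H)$. Its preimage $H'$ is uniform among the hyperplanes through $x^\star$ other than $H$. If $\Pi$ is nice, then with probability at least $9/10$ the line has no error besides $\pi(x^\star)$, and then $\sigma(H')=\gamma$. So $\sigma(H')=\gamma$ with probability at least $17/20-1/10=3/4$. Since also $\sigma(H)=\gamma$, the lemma follows.
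\end{proof}

\subsection{Step 2: functions whose hyperplane sums vanish}
\begin{lemma}\label{lem:gap}
If $\sigma$ is identically zero and $f\notin\cB^+$, then $\eps_t(f)\geq\rho/3600$.
\end{lemma}

Write $\cP_\lambda=\cP_\lambda(V)$. Say that $f$ \emph{violates} $\lambda$ if $\Lambda(h1_H)\neq0$ for some $h\in\cP_\lambda$ and some hyperplane $H$. If $\lambda$ is admissible, such an $H$ is bad. By Lemma~\ref{lem:types}, $f$ violates some admissible type. Fix such a type $\lambda$ with $|\lambda|$ as small as possible. Since $\sigma$ vanishes, $\lambda\neq0$.

Replacing $f$ by $f^p$ and $\cB$ by $\{b^p : b\in\cB\}$ preserves $D$, the bad hyperplanes and the vanishing of $\sigma$. It shifts the admissible types and the violated types cyclically. So we may rotate the entries of $\lambda$ as we like. Lemma~\ref{lem:gap} follows from the next two claims.

\begin{claim}\label{claim:large}
If some $\lambda_i\geq p$, then $\eps_t(f)\geq1/7$.
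\end{claim}
\begin{proof}
Rotate so that $m=\lambda_{k-1}\geq p$, and put $s=p^{k-1}$. The types $\lambda-\be_{k-1}$ and $\lambda-p\be_{k-1}+\be_0$ are admissible and have smaller size, so $f$ violates neither. By Lemma~\ref{lem:types}, the indicators of hyperplanes span a space containing $\cP_{(p-1)\mathbf1}$. Therefore $\Lambda$ vanishes on
\[
\cP'=\cP_{\lambda-\be_{k-1}+(p-1)\mathbf1}\qquad\text{and on}\qquad\cP''=\cP_{\lambda-p\be_{k-1}+\be_0+(p-1)\mathbf1}.
\]
Note that $\cP_\lambda\subseteq\cP'$.

Put $x_0=1$ and $L=\sum_{j=0}^{t+1}a_jx_j$. Exponent vectors below are indexed by $0,\ldots,t+1$. The space $\cP_\lambda$ is spanned by the functions $hx^{s\eta}$ with $h\in\cP_{\lambda-m\be_{k-1}}$ and $|\eta|=m$. For such $h$ and $\eta$ we have $\Lambda(hx^{s\eta})=0$, so
\[
R_\eta(a):=\Lambda(hx^{s\eta}L^{q-1})=-\Lambda(hx^{s\eta}1_{L=0}).
\]
This polynomial in $a$ vanishes unless $L$ is nonconstant and defines a bad hyperplane. Hence $\eps_t(f)\geq\Pr_a[R_\eta(a)\neq0]$. Fix $h$ for which some $R_\eta$ is nonzero.

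For $|\mu|=m+p-1$, write
\[
\Lambda(hL^{s-1}x^{s\mu})=\sum_{|\kappa|=s-1}c_{\kappa,\mu}\,a^\kappa.
\]
If some $\mu_j\geq p$, then the identity $x_j^{sp}=x_j$ shows that $hL^{s-1}x^{s\mu}\in\cP''$ for every $L$. In that case all $c_{\kappa,\mu}$ are zero. Expanding $L^{q-1}=L^{s-1}(L^{p-1})^s$ gives
\begin{equation}\label{eq:expand}
R_\eta(a)=\sum_{|\nu|=p-1}\ \sum_{|\kappa|=s-1}\binom{p-1}{\nu}c_{\kappa,\eta+\nu}\,a^{\kappa+s\nu}.
\end{equation}
The multinomial coefficients here are nonzero. Different pairs $(\kappa,\nu)$ give different monomials, because all $\kappa_j<s$.

Among the pairs with $c_{\kappa,\mu}\neq0$, fix the one for which $\kappa+s\mu$ is lexicographically largest. Take any $\nu\leq\mu$ with $|\nu|=p-1$, and let $\eta=\mu-\nu$. By~\eqref{eq:expand}, the largest monomial of $R_\eta$ is $a^w$ with $w=\kappa+s\nu$.

We choose $\nu$ so that all $w_j\leq3q/4$. Start with $\nu=0$, where $w_j<s\leq q/2$, and increase one entry at a time. As long as $|\nu|\leq p-2$, we have $|\mu-\nu|\geq p+1$. Since all $\mu_j\leq p-1$, at least two indices satisfy $\nu_j<\mu_j$. Also $|w|<q-s$, so one of them has $w_j<(q-s)/2$. Increasing this $\nu_j$ by one leaves $w_j<(q+s)/2\leq3q/4$.

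At the end $|w|=q-1$. On $[0,3/4]$ we have $1-y\geq4^{-4y/3}$, by the concavity of $\log(1-y)$. Lemma~\ref{lem:poly} now gives
\[
\eps_t(f)\geq\prod_j(1-w_j/q)\geq4^{-4/3}>1/7.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:small}
If all $\lambda_i\leq p-1$, then $\eps_t(f)\geq\rho/3600$.
\end{claim}
\begin{proof}
Rotate so that $b=\lambda_{k-1}$ is the smallest entry, and put $e=\sum_i\lambda_ip^i$, so that $1\leq e\leq q-1$. Write $\lambda'<\lambda$ if $\lambda'\leq\lambda$ and $\lambda'\neq\lambda$. No such $\lambda'$ is violated. Define affine invariant codes on $\F_q$ by
\[
\cC_0=\cP_\lambda(\F_q)^\perp,\qquad\cC'=\Big(\sum_{\lambda'<\lambda}\cP_{\lambda'}(\F_q)\Big)^\perp.
\]
Then $\cC\subseteq\cC_0\subseteq\cC'$, and every $f_\Pi$ lies in $\cC'$ on every line. Put
\[
N=D(\cC')+1\leq D+1,\qquad\theta=\frac{(q+1-e)(q-1)}{q^2}\geq1-\frac eq.
\]

For a direction $\ell\subset\Pi$, call the pair $(\ell,\Pi)$ \emph{active} if there is a hyperplane $H$ of direction $\ell$ such that $f_\Pi$ is not in $\cC_0$ on $\pi(H)$. A direction or a window is active if it belongs to an active pair. We will show that many windows are active.

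\paragraph{Active directions lie in many active pairs.}
For a linear form $\xi$ and a constant $a$, the difference $(\xi+a)^e-\xi^e$ lies in $\sum_{\lambda'<\lambda}\cP_{\lambda'}$. Hence
\[
\Lambda((\xi+a)^e1_H)=\Lambda(\xi^e1_H)=:\phi_H(\xi).
\]
By Lemma~\ref{lem:types}, the pair $(\ell,\Pi)$ is active if and only if $\phi_H$ is not identically zero on $\Pi$ for some $H$ of direction $\ell$. In particular active pairs exist, because $f$ violates $\lambda$. The forms in $\ell$ are constant on $H$, so $\phi_H$ is a homogeneous polynomial of degree $e$ on the quotient $V^*/\ell$. The windows containing $\ell$ are the one-dimensional subspaces of this quotient. By Lemma~\ref{lem:poly}, an active direction forms an active pair with at least a $\theta$ fraction of the windows containing it.

\paragraph{Active windows lie in many active pairs.}
Let $(\ell,\Pi)$ be active. Apply Lemma~\ref{lem:pencil} to $f_\Pi$, with the codes $\cC'$ and $\cC_0$, taking any direction of $\Pi$ other than $\ell$ as vertical. This gives $D(\cC')\geq2$ active pairs in $\Pi$. Now apply the lemma again, with one of these directions as vertical. We find that $\Pi$ lies in at least $N$ active pairs.

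\paragraph{The inequality $\theta N\geq4/3$.}
Consider a nonzero function with support $\{u_0,\ldots,u_r\}$, where $r<|\lambda|$. It is not orthogonal to $\prod_{j=1}^r(u-u_j)^{p^{i_j}}$, and we can choose the $i_j$ so that this product lies in $\cP_{\lambda'}(\F_q)$ for some $\lambda'<\lambda$. Hence $N\geq|\lambda|+2$. There are three cases.
\begin{itemize}
\item If $e=q-1$, then $\cC'$ consists of the constants. So $N=q+1$ and $\theta N=2(q^2-1)/q^2\geq3/2$.
\item If $k=1$, then $N\geq e+2$, and $(q+1-e)(e+2)\geq2(q+1)$ for $1\leq e\leq q-1$. Again $\theta N\geq3/2$.
\item Otherwise $k\geq2$ and $b\leq p-2$. Since $e<(b+1)q/p$, we have $\theta\geq(p-1-b)/p$. If $b=0$, then $N\geq3$ gives $\theta N\geq3/2$. If $b\geq1$, then $p\geq3$ and $N\geq2(b+1)$, so $\theta N\geq2(p-1)/p\geq4/3$.
\end{itemize}

\paragraph{Counting active windows.}
Let $\alpha$, $\beta$ and $\omega$ be the fractions of active directions, active windows and active pairs, the last among all pairs $\ell\subset\Pi$. We have shown that $\omega>0$, that $\alpha\leq\omega/\theta$ and that $\beta\leq\omega(q+1)/N$. Apply Claim~\ref{claim:sample} to the indicator of the active directions. With Cauchy-Schwarz it gives
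\[
\omega\leq\alpha\beta+\sqrt{\frac{\alpha\beta}{q+1}}\leq\frac{\omega\beta}{\theta}+\frac{\omega}{\sqrt{\theta N}}.
\]
Therefore $\beta N\geq\theta N-\sqrt{\theta N}\geq4/3-\sqrt{4/3}>1/6$. As $N\leq D+1\leq3D/2$, we get $\beta\geq1/(9D)$.

If $\Pi$ is active, then $f_\Pi\notin\Lift_2(\cC)$, while $f_\Pi$ sums to zero on every line. Lemma~\ref{lem:plane} then gives $X(\Pi)>\rho/10$. We may assume that $\eps_t(f)\leq\rho/20$. By Claim~\ref{claim:sample} and Chebyshev's inequality,
\[
\frac1{9D}\leq\beta\leq\frac{\eps_t(f)}{(q+1)(\rho/20)^2}\leq\frac{400\,\eps_t(f)}{\rho D}.
\]
This is the claimed bound.
\end{proof}

\subsection{Combining the two steps}
\begin{proof}[Proof of Proposition~\ref{prop:many}]
Let $\eps=\eps_t(f)<\rho/12000$. Since $D\geq800$, we have $1/q\leq\rho/800$. Changing one value of $f$ increases $\eps_t$ by at most $1/q$. So after at most $2q\eps$ changes, the rejection probability is at most $3\eps<\rho/4000$, and the numerical hypothesis of Lemma~\ref{lem:heavy} holds.

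As long as $\sigma$ is not identically zero, take $x^\star$ and $\gamma$ from that lemma and subtract $\gamma1_{x^\star}$. The fraction of hyperplanes with $\sigma(H)\neq0$ is initially at most $\eps$, and each step reduces it by at least $1/(2q)$. By induction the number of steps never exceeds $2q\eps$, and the process ends at a function $g$ whose hyperplane sums all vanish. As $\eps_t(g)<\rho/3600$, Lemma~\ref{lem:gap} shows that $g\in\cB^+$. We have changed at most $2q\eps\leq q/24$ values.
\end{proof}

\section{Tightness: proof of Theorem~\ref{thm:tight}}
Let $s=q+1-D$, so that $1\leq s\leq q-1$ and $d+1=(t-1)(q-1)+s$. Let $P(x_1,x_2)$ be a product of $s$ pairwise nonproportional linear forms, and define
\[
f(x)=P(x_1,x_2)\prod_{i=3}^{t+1}(1-x_i^{q-1}).
\]

\paragraph{The distance.}
Choose $v\in\F_q^2$ with $P(v)\neq0$. Partition $\F_q^n$ into the $t$-flats on which $(x_1,x_2)$ runs over a line parallel to $v$, the coordinates $x_3,\ldots,x_{t+1}$ are free, and the other coordinates are fixed. On each of them $f$ has degree exactly $d+1$. So every codeword differs from $f$ on each of these flats, and $\delta(f)\geq q^{-t}$.

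\paragraph{The rejection probability.}
Project a random $t$-flat $T$ to the first $t+1$ coordinates. If the image has dimension less than $t$, then ${\sf deg}(f|_T)\leq(t-1)(q-1)\leq d$. Otherwise the image is a uniformly random hyperplane $H$ of $\F_q^{t+1}$.

Suppose first that the equation of $H$ involves neither $x_1$ nor $x_2$. Then $f|_H$ is zero, or it is $P$ times the indicator of a flat of codimension $t-2$ in $H$. In both cases its degree is at most $d$.

In the remaining case, $H$ meets the plane $x_3=\cdots=x_{t+1}=0$ in a line $\ell$ whose parallel class is uniform. The degree of $f|_H$ is at most $(t-1)(q-1)+{\sf deg}(P|_\ell)$. For $s$ of the $q+1$ classes, a factor of $P$ is constant on $\ell$, and this degree is at most $d$. Hence $\eps_t(f)\leq1-s/(q+1)=D/(q+1)$.\qed

\section{Discussion and open questions}
Our results settle the soundness factor of the flat test for Reed-Muller codes up to an absolute constant. They leave the following questions open.
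\begin{enumerate}
\item The constant. For the codes in Theorem~\ref{thm:tight}, does $\eps_t(f)\leq(1-\eta)D/q$ imply $q^t\delta(f)=O_\eta(\eps_t(f))$, for every $\eta>0$ and all large $q$?
\item Other base codes. Theorem~\ref{thm:tight} gives one extremal base code for each $q$, $t$ and $D$. We do not know whether the term $D(\cB)/q$ is tight for every base code.
\item Sparse tests. Our proof uses that the test reads a whole flat. It would be interesting to find the correct dependence on $q$ for the test analyzed in~\cite{MZ}.
\end{enumerate}

\end{document}
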